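\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\prt}{\widehat{\otimes}}

\begin{document}

\title[Operator biflatness and Kac type]{A short proof that operator biflatness implies Kac type for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operator biflatness, compact quantum group, Kac type, quantum dimension}
\subjclass[2020]{Primary 43A20, Secondary 20G42}

\begin{abstract}
We give a short proof of the theorem of Caspers, Lee and Ricard that a compact quantum group with operator biflat $L^1$-algebra is of Kac type. We cut the coproduct of an irreducible corepresentation into two pieces, one small as a row and the other small as a column. By Schur's lemma, a splitting homomorphism acts on both pieces through a single scalar. The proof needs neither a structure theorem for splitting homomorphisms nor any computation with tensor products of operator spaces.
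\end{abstract}

\maketitle

\section{Introduction}

The amenability of a locally compact group $G$ can be read off from its convolution algebra: by a theorem of B.~E.~Johnson \cite{J}, it is equivalent to the amenability of the Banach algebra $L^1(G)$. Z.-J.~Ruan \cite{Ruan} obtained the matching statement for the Fourier algebra $A(G)$ by passing to operator amenability. Both algebras have the form $L^1(\Gb)$ for a locally compact quantum group $\Gb$, and two problems arose in that setting.

First, V.~Runde conjectured that amenability and co-amenability of $\Gb$ together characterize operator amenability of $L^1(\Gb)$ (see \cite[Conjecture 1]{CLR}). Second, O.~Yu.~Aristov \cite{Aristov} asked whether compactness of $\Gb$ suffices for operator biprojectivity of $L^1(\Gb)$. Compactness is necessary \cite[Theorem 4.7]{Aristov}, and it suffices for Kac algebras (\cite{RX}, \cite[Theorem 4.12]{Aristov}). M.~Daws \cite{Daws} showed that a completely contractive splitting can exist only in the Kac case.

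Operator amenability and operator biprojectivity each imply operator biflatness. M.~Caspers, H.~H.~Lee and \'E.~Ricard settled both problems in the negative with the following theorem, which we reprove here.

\begin{thm}[{\cite[Theorem 1.1]{CLR}}]\label{thm-main}
Every compact quantum group $\Gb$ for which $L^1(\Gb)$ is operator biflat is of Kac type.
\end{thm}

Operator amenability amounts to operator biflatness together with a bounded approximate identity \cite[Theorem 2.4]{RX}. So the theorem and the results quoted above give the two characterizations found in \cite{CLR}.

\begin{cor}
The compact quantum groups with operator amenable $L^1$-algebra are exactly the co-amenable ones of Kac type. The locally compact quantum groups with operator biprojective $L^1$-algebra are exactly the compact ones of Kac type.
\end{cor}

The proof in \cite{CLR}, the only one we know of in this generality, has three stages. It first adapts a computation of Daws \cite[Proposition 3.2]{Daws} to determine a splitting homomorphism $\theta$ on all tensor products of matrix coefficients. This leaves an unknown $n\times n$ matrix for each irreducible corepresentation of dimension $n$. It then applies $\theta$ to two operator matrices of size $n^2\times n^2$, computes the norms of the images by reordering a fourfold tensor product of row and column spaces, and minimizes over the unknown matrix. The outcome is a bound on the quantum dimension by a constant times $n$. Finally, tensor powers remove the constant.

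We replace the first two stages by one observation. Split the sum
$$\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$$
in two, according to whether the $k$-th eigenvalue of Woronowicz's matrix $Q$ is at most $1$ or not. With the natural weights, the first part is a row of norm at most $\sqrt n$ and the second is a column of norm at most $\sqrt n$. Schur's lemma shows that $\theta$ sends them to $cu_{ij}$ and $(1-c)u_{ij}$ for one scalar $c$. Since $c$ and $1-c$ cannot both be small, the bound on the quantum dimension follows.

The aim of bounding the quantum dimension, the use of two opposite weighted estimates, and the final passage to tensor powers are due to \cite{CLR}. Lemma \ref{lem-scalar} below is a special case of the formula of \cite{Daws, CLR} for $\theta$, and we prove it directly in a few lines.

Section \ref{sec-prelim} recalls the textbook facts that we use, and Section \ref{sec-proof} contains the proof. From operator space theory \cite{ER} we need only the definitions.

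\section{Preliminaries}\label{sec-prelim}

\subsection{Compact quantum groups and their $L^1$-algebras}

Our references are \cite{Wor87, Wor98} and \cite[Chapter 1]{NT}. Let $\Gb$ be a compact quantum group with von Neumann algebra $L^\infty(\Gb)$ and co-multiplication $\Delta$. Its Haar state $h$ satisfies $(h\otimes id)\Delta=(id\otimes h)\Delta=h(\cdot)1$. The predual $L^1(\Gb)$ is a completely contractive Banach algebra under $g*f=(g\otimes f)\Delta$.

By a \emph{corepresentation} of dimension $n_u=n$ we mean a unitary matrix $u=(u_{ij})\in M_n(L^\infty(\Gb))$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. It is \emph{irreducible} if the only elements of $M_n$ commuting with it are the multiples of the identity. Every corepresentation is unitarily equivalent to a direct sum of irreducible ones. The tensor product of $u$ and $v$ has entries $u_{ij}v_{kl}$.

The entries of all corepresentations span a $*$-algebra $\mathrm{Pol}(\Gb)$. It carries a multiplicative linear functional $f_1$, the \emph{Woronowicz character}, with the following properties. For irreducible $u$, the matrix $Q=(f_1(u_{ij}))$ is positive and invertible. After conjugating $u$ by a scalar unitary we may, and always do, assume that $Q=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Then $\sum_k\lambda_k=\sum_k\lambda_k^{-1}=:m$, and the orthogonality relations
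\begin{equation}\label{eq-orth}
h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\frac{\lambda_j}{m},\qquad
h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\frac{\lambda_i^{-1}}{m}
\end{equation}
hold. We say that $\Gb$ is of \emph{Kac type} if $Q=1$ for every irreducible $u$.

By \eqref{eq-orth} the $u_{ij}$ are linearly independent. Applying $(h\otimes id)\Delta$ to $u_{1k}u_{1k}^*$ and $(id\otimes h)\Delta$ to $u_{k1}^*u_{k1}$, we also get the familiar identities
\begin{equation}\label{eq-weights}
\sum_i\lambda_i\,u_{ik}u_{ik}^*=\lambda_k1,\qquad
\sum_j\lambda_j^{-1}u_{kj}^*u_{kj}=\lambda_k^{-1}1.
\end{equation}

The \emph{quantum dimension} of a corepresentation $v$ is $m_v=f_1(\sum_i v_{ii})$, so that $m_u=m$ above. It is invariant under equivalence and additive on direct sums. It is multiplicative on tensor products because $f_1$ is multiplicative.

\subsection{Homological properties of Banach algebras}

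A completely contractive Banach algebra $\A$ is \emph{operator biflat} if the adjoint $\A^*\to(\A\prt\A)^*$ of its multiplication has a completely bounded left inverse $\theta$ which is an $\A$-bimodule map. Such a $\theta$ is called a \emph{splitting homomorphism}.

For $\A=L^1(\Gb)$ the adjoint of the multiplication is $\Delta$. Thus a splitting homomorphism is a completely bounded bimodule map
$$\theta:L^\infty(\Gb)\bar\otimes L^\infty(\Gb)\to L^\infty(\Gb)\quad\text{with}\quad\theta\circ\Delta=id.$$
It need not be normal. For $f,g\in L^1(\Gb)$ and $a,a'\in L^\infty(\Gb)$ the module actions are
\begin{equation}\label{eq-actions}
\begin{aligned}
f\cdot a&=(id\otimes f)\Delta(a), &\qquad f\cdot(a\otimes a')&=a\otimes(f\cdot a'),\\
a\cdot g&=(g\otimes id)\Delta(a), & (a\otimes a')\cdot g&=(a\cdot g)\otimes a'.
\end{aligned}
\end{equation}
Put $C=\norm{\theta}_{cb}$. Applying $\theta$ to a finite row or column with entries $z_r$ gives
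\begin{equation}\label{eq-rc}
\begin{aligned}
\Big\Vert\sum_r\theta(z_r)\theta(z_r)^*\Big\Vert&\le C^2\Big\Vert\sum_r z_rz_r^*\Big\Vert,\\
\Big\Vert\sum_r\theta(z_r)^*\theta(z_r)\Big\Vert&\le C^2\Big\Vert\sum_r z_r^*z_r\Big\Vert.
\end{aligned}
\end{equation}
Complete boundedness enters the proof only through these two inequalities.

\section{Proof of the main result}\label{sec-proof}

Fix a splitting homomorphism $\theta$ and an irreducible corepresentation $u$, with $n$, $m$ and $\lambda_k$ as in Section \ref{sec-prelim}.

\begin{lem}\label{lem-scalar}
Let $S\subseteq\{1,\dots,n\}$ and $x_{ij}=\sum_{k\in S}u_{ik}\otimes u_{kj}$. There is a scalar $c$ such that $\theta(x_{ij})=cu_{ij}$ for all $i,j$.
\end{lem}

\begin{proof}
We apply functionals, module actions and $\theta$ to matrices entrywise. Let $x=(x_{ij})$ and $b=\theta(x)$. For $f,g\in L^1(\Gb)$, \eqref{eq-actions} gives $f\cdot x=x\,f(u)$ and $x\cdot g=g(u)\,x$, where $f(u),g(u)\in M_n$. Since $\theta$ is a bimodule map, $b$ satisfies the same two relations. Hence
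$$g(b)f(u)=g(f\cdot b)=(g*f)(b)=f(b\cdot g)=g(u)f(b).$$
By linear independence there is $e\in L^1(\Gb)$ with $e(u)=1$. Put $T=e(b)\in M_n$. Taking $g=e$ and $f$ arbitrary gives $b=Tu$, and taking $f=e$ and $g$ arbitrary gives $b=uT$. As $u$ is irreducible, $T$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $S=\{k:\lambda_k\le1\}$ and write $\Delta(u_{ij})=x_{ij}+y_{ij}$, where
$$x_{ij}=\sum_{k\in S}u_{ik}\otimes u_{kj},\qquad y_{ij}=\sum_{k\notin S}u_{ik}\otimes u_{kj}.$$
By Lemma \ref{lem-scalar} and $\theta\circ\Delta=id$, we have $\theta(x_{ij})=cu_{ij}$ and $\theta(y_{ij})=(1-c)u_{ij}$ for some scalar $c$. Using first the unitarity of $u$ and then \eqref{eq-weights}, we find
\begin{align*}
\sum_{i,j}\lambda_i\,x_{ij}x_{ij}^*
&=\sum_{k\in S}\sum_i\lambda_i\,u_{ik}u_{ik}^*\otimes1
=\sum_{k\in S}\lambda_k\le\abs{S},\\
\sum_{i,j}\lambda_j^{-1}y_{ij}^*y_{ij}
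&=\sum_{k\notin S}\sum_j1\otimes\lambda_j^{-1}u_{kj}^*u_{kj}
=\sum_{k\notin S}\lambda_k^{-1}\le n-\abs{S}.
\end{align*}
Unitarity also gives $\sum_{i,j}\lambda_i\,u_{ij}u_{ij}^*=m=\sum_{i,j}\lambda_j^{-1}u_{ij}^*u_{ij}$. So \eqref{eq-rc}, applied to the row $(\lambda_i^{1/2}x_{ij})$ and the column $(\lambda_j^{-1/2}y_{ij})$, yields
$$\abs{c}^2m\le C^2\abs{S},\qquad \abs{1-c}^2m\le C^2(n-\abs{S}).$$
Adding these and using $\abs{c}^2+\abs{1-c}^2\ge\frac12$, we obtain $m\le2C^2n$.

We conclude as in \cite{CLR}. The bound $m_v\le2C^2n_v$ holds for every irreducible $v$, hence by additivity for every corepresentation $v$. For $v=u^{\otimes d}$ it reads $m^d\le2C^2n^d$, and letting $d\to\infty$ gives $m\le n$. Therefore
$$\sum_k\big(\lambda_k^{1/2}-\lambda_k^{-1/2}\big)^2=2(m-n)\le0,$$
so every $\lambda_k$ equals $1$. Since $u$ was arbitrary, $\Gb$ is of Kac type.
\end{proof}

\begin{thebibliography}{99}

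\bibitem{Aristov} O.~Yu.~Aristov, \emph{Amenability and compact type for Hopf--von Neumann algebras from the homological point of view}, in: Banach algebras and their applications, Contemp. Math. \textbf{363}, Amer. Math. Soc., 2004, 15--37.

\bibitem{CLR} M.~Caspers, H.~H.~Lee and \'E.~Ricard, \emph{Operator biflatness of the $L^1$-algebras of compact quantum groups}, J. Reine Angew. Math. \textbf{700} (2015), 235--244; arXiv:1301.2069.

\bibitem{Daws} M.~Daws, \emph{Operator biprojectivity of compact quantum groups}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1349--1359; arXiv:0905.1935.

\bibitem{ER} E.~G.~Effros and Z.-J.~Ruan, \emph{Operator spaces}, London Math. Soc. Monographs (N.S.) \textbf{23}, Oxford University Press, 2000.

\bibitem{J} B.~E.~Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France, 2013.

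\bibitem{Ruan} Z.-J.~Ruan, \emph{The operator amenability of $A(G)$}, Amer. J. Math. \textbf{117} (1995), 1449--1474.

\bibitem{RX} Z.-J.~Ruan and G.~Xu, \emph{Splitting properties of operator bimodules and operator amenability of Kac algebras}, in: Operator theory, operator algebras and related topics (Timi\c{s}oara, 1996), Theta Found., 1997, 193--216.

\bibitem{Wor87} S.~L.~Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. \textbf{111} (1987), 613--665.

\bibitem{Wor98} S.~L.~Woronowicz, \emph{Compact quantum groups}, in: Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.

\end{thebibliography}

\end{document}
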